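# Exact small-time heat kernel asymptotics for one-dimensional diffusions in continuous random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yang and Zhang proved quenched and annealed Varadhan formulas for the diffusion with generator $e^{-\rho}(e^af')'$, where $a,\rho$ are continuous and random. Assuming only continuity, we determine the quenched kernel itself up to a factor $1+o(1)$, and we identify the correction to the classical smooth formula as a quadratic energy of $a+\rho$. We prove the annealed Varadhan formula without their compactness and non-collapse hypothesis and under a weaker moment condition. For Brox's diffusion, the quenched kernel is equivalent to the Gaussian kernel times $\exp(-\frac12(W(y)-W(x))-\frac18|x-y|)$, and the annealed kernel is equivalent to the Gaussian kernel.

## 1. Introduction

Let $a,\rho:\mathbb R\to\mathbb R$ be continuous. Let $X$ be the diffusion with generator
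$$\mathcal Lf=e^{-\rho}(e^af')',$$
killed if it explodes. Write $q(t,x,y)$ for its continuous transition density with respect to Lebesgue measure, and $T_y$ for the hitting time of $y$. Put
$$\Lambda(x)=\int_0^x\sqrt{e^{\rho-a}/2},\qquad d=d(x,y)=|\Lambda(y)-\Lambda(x)|,\qquad V=-\tfrac12(a+\rho)\circ\Lambda^{-1},$$
$$A=A(x,y)=\Lambda'(y)\,e^{-\frac12[V(\Lambda(y))-V(\Lambda(x))]},\qquad \varphi_t(u)=\frac{e^{-u^2/2t}}{\sqrt{2\pi t}}.$$
For a compact interval $K$, let $K^1$ be its closed $1$-neighbourhood and $M(K)=\sup_K|a|+\sup_K|\rho|$. When $(a,\rho)$ is random, $\bar q=\mathbb E\,q$ is the annealed kernel.

### 1.1. Known results

Varadhan's formula $t\log q\to-d^2/2$ goes back to [15]. For general one-dimensional diffusions and fixed $x,y$, it appears in Kotani–Watanabe [10]; see also [7, (1.2)]. For smooth coefficients one has the finer relation $q\sim A\varphi_t(d)$; see Molchanov [11].

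For Brox's diffusion [2], Chen and Wang [3] proved two-sided short-time Gaussian bounds with different constants in the two exponents. Bounds of that type for more regular distributional drifts are in [13].

The best result we know in the present setting is due to Wang, Yang and Zhang [16], building on [17]. They assume that $e^{-a}$ is not integrable at either end of $\mathbb R$, and prove the quenched Varadhan formula locally uniformly. For the annealed kernel they also assume:

* **(H2)** $\mathbb E e^{2M(K)}<\infty$ for every compact interval $K$.
* **(H3)** The support $\mathscr L$ of the law of $\Lambda$ is compact in $C_{\rm loc}(\mathbb R)$ and consists of strictly increasing functions.

They conclude that $t\log\bar q\to-\frac12\min_{\Lambda\in\mathscr L}|\Lambda(y)-\Lambda(x)|^2$ locally uniformly. These formulas determine the kernels up to a factor $e^{o(1/t)}$.

### 1.2. New results

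Let $S$ be the closed interval with endpoints $\Lambda(x),\Lambda(y)$. Define
$$Q_k=\frac{k^2}4\iint_{S\times S}(V(z)-V(w))^2e^{-2k|z-w|}\,dz\,dw,\qquad Q=Q(t,x,y)=Q_{d/t}.$$
Choose $\delta>0$ so that the closed $\delta$-neighbourhood of $S$ lies in $\Lambda(\mathbb R)$. Let $\omega$ be the modulus of continuity of $V$ on that neighbourhood, and set
$$\ell=\min(\sqrt t,\,t/d),\qquad \varepsilon=\omega(\ell)+\ell/\delta .$$

**Theorem 1 (quenched kernel).** There is an absolute constant $\varepsilon_0>0$ such that, whenever $\varepsilon\le\varepsilon_0$,
$$q(t,x,y)=e^{O(\varepsilon)}\,\frac{\Lambda'(y)}{\sqrt{2\pi t}}\ \inf_{\lambda>0}e^{\lambda t}E_x\big[e^{-\lambda T_y}\big] \tag{1}$$
and
$$q(t,x,y)=A\,\varphi_t(d)\,\exp\big(-Q+O(\varepsilon+\varepsilon^2Q)\big). \tag{2}$$
Moreover $0\le Q\le C\varepsilon^2(1+d^2/t)$. All constants are absolute.

For $x,y$ in a compact set, $\delta$ can be fixed, and then $\varepsilon\to0$ uniformly as $t\downarrow0$. So (1) is a locally uniform asymptotic equivalent for all continuous coefficients. Since $tQ\to0$, formula (2) contains the quenched theorem of [16].

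Formula (2) also decides exactly when the smooth formula remains true. Put
$$D(h)=\int_{\{z:\ z,\,z-h\in S\}}(V(z)-V(z-h))^2\,dz .$$

**Corollary 2.** Fix $x\ne y$ and let $\mathcal R(t)=q(t,x,y)/(A\varphi_t(d))$. As $t\downarrow0$, we have $\mathcal R(t)=e^{-Q}+o(1)$. Furthermore:

1. $\mathcal R(t)\to1$ if and only if $D(h)=o(h)$ as $h\downarrow0$.
2. $\liminf\mathcal R(t)>0$ if and only if $D(h)=O(h)$.
3. If $D(h)/h\to\sigma\in[0,\infty]$, then $\mathcal R(t)\to e^{-\sigma/8}$.

For the annealed theorem, define
$$\gamma_\lambda(x)=e^{-\rho(x)}\int_0^\infty e^{-\lambda t}q(t,x,x)\,dt,\qquad Z(x,y)=e^{\rho(y)}\sqrt{\gamma_1(x)\gamma_1(y)} .$$
We will see that, for every compact interval $J\ni x$ of positive length,
$$\gamma_\lambda(x)\le\int_Je^{-a}+\Big(\lambda\int_Je^{\rho}\Big)^{-1}. \tag{3}$$
Hence $Z\le(|K|+|K|^{-1})e^{2M(K)}$ on $K\times K$.

**Theorem 3 (annealed kernel).** Let $a,\rho$ be random and almost surely continuous. Put $d_*(x,y)=\operatorname{ess\,inf}d(x,y)$.

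(a) If $\mathbb EZ(x,y)<\infty$, then $t\log\bar q(t,x,y)\to-\frac12d_*(x,y)^2$.

(b) If $\mathbb E\sup_{K\times K}Z<\infty$, this convergence is uniform on $K\times K$ if and only if $d_*$ is continuous on $K\times K$.

(c) Under (H2), for all $x,y$,
$$\bar q(t,x,y)=\varphi_t(d_*)\Big(\mathbb E\big[Ae^{-Q}\mathbf 1_{\{d=d_*\}}\big]+o(1)\Big).$$

Hypothesis (H2) implies the moment condition in (b). Under (H3), $d_*=\min_{\mathscr L}|\Lambda(y)-\Lambda(x)|$, which is continuous by equicontinuity. So (b) contains the annealed theorem of [16]. Section 6 shows that $\mathbb EZ<\infty$ cannot be replaced by $\mathbb EZ^p<\infty$ for any fixed $p<1$, and that $d_*$ can be discontinuous.

Now let $W$ be a two-sided fractional Brownian motion with $\mathbb E(W(y)-W(x))^2=|x-y|^{2H}$. Take $a=-W$ and $\rho=\log2-W$, so that formally $dX=dB-\frac12\dot W(X)\,dt$. Put
$$m=m(t,x,y)=c_H|x-y|^{2-2H}t^{2H-1},\qquad c_H=2^{-2H-2}\,\Gamma(2H+1).$$

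**Theorem 4.** If $\frac14<H<1$, then, locally uniformly in $(x,y)$ as $t\downarrow0$,
$$q\sim\varphi_t(x-y)\,e^{-\frac12(W(y)-W(x))-m}\quad\text{a.s.},\qquad \bar q\sim\varphi_t(x-y)\,e^{\frac18|x-y|^{2H}-m}.$$
In particular, for Brox's diffusion ($H=\frac12$),
$$q(t,x,y)\sim\varphi_t(x-y)\,e^{-\frac12(W(y)-W(x))-\frac18|x-y|}\quad\text{a.s.},\qquad \bar q(t,x,y)\sim\varphi_t(x-y).$$
If $0<H\le\frac14$, then almost surely, for all $x\ne y$,
$$\log q(t,x,y)=-\frac{|x-y|^2}{2t}-(1+o(1))\,m.$$

### 1.3. Method

We invert the Laplace transform through a saddle point, as in Daniels [6], and control the resolvent by a Riccati equation at complex spectral parameter. Riccati equations are a classical tool for these models [1, 14]. The term $Q$ is analogous to the O'Doherty–Anstey attenuation of waves in layered media [12]. Section 3 is a one-dimensional estimate of Combes–Thomas type [5]. The annealed lower bound restricts to a favourable set of environments, as in [16].

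In Sections 2–5, $C$ and the constants in $O(\cdot)$ are absolute.

## 2. The resolvent

In the coordinate $z=\Lambda(x)\in I:=\Lambda(\mathbb R)$, the generator becomes $\frac12e^V(e^{-V}f')'$. Let
$$\mu(dz)=e^{-V}dz,\qquad \mathcal E_\lambda(f,g)=\int_I\big(\tfrac12f'\bar g'+\lambda f\bar g\big)\,d\mu .$$
Let $\mathcal F$ be the $\mathcal E_1$-closure of $C_c^1(I)$, and let $L\ge0$ be the self-adjoint operator of $(\mathcal E_0,\mathcal F)$.

We use the following classical facts [4, 8]. The diffusion has semigroup $e^{-tL}$, with a positive, symmetric, jointly continuous density $p$ relative to $\mu$. For $\lambda>0$, the function $G_\lambda=\int_0^\infty e^{-\lambda t}p\,dt$ is the reproducing kernel of $(\mathcal F,\mathcal E_\lambda)$. In particular,
$$G_\lambda(z,z)=\sup_{0\ne f\in\mathcal F}\frac{|f(z)|^2}{\mathcal E_\lambda(f,f)}. \tag{4}$$
Also $E_ze^{-\lambda T_w}=G_\lambda(z,w)/G_\lambda(w,w)$. For random coefficients, the construction by scale and time change makes $q$ measurable in the environment.

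The change of coordinate gives $\mu=2^{-1/2}e^\rho dx$ and $G_\lambda(\Lambda(x),\Lambda(x))=\sqrt2\,\gamma_\lambda(x)$. Thus
$$\gamma_\lambda(x)=\sup_f\frac{|f(x)|^2}{\int(e^a|f'|^2+\lambda e^\rho|f|^2)}.$$
Now (3) follows from $|f(x)|\le\int_J|f'|+\int_J|f|e^\rho\big/\int_Je^\rho$ and Cauchy–Schwarz.

In the arguments of Sections 2–5 we work in the new coordinate and write $x,y$ for the images of the two points. By reflection we may assume $x\le y$, so $d=y-x$. The density relative to $dz$ is $\tilde q=e^{-V(y)}p$. The original density $q$ is $\tilde q$ times the value of $\Lambda'$ at the terminal point.

For $\operatorname{Re}k>0$, define
$$g=g_k=(1+L)(k^2/2+L)^{-1}G_1(\cdot,y).$$
This is an analytic $\mathcal F$-valued function of $k$. It equals $G_{k^2/2}(\cdot,y)$ for real $k$, and it satisfies
$$\int_I(g'\bar f'+k^2g\bar f)\,d\mu=2\overline{f(y)},\qquad f\in\mathcal F. \tag{5}$$

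For $\kappa>0$, let $\mathcal C_\kappa=\{\kappa+se^{\pm i\pi/3}:s\ge0\}$, oriented upwards. On this contour $|k|\ge\kappa$ and $|\arg k|\le\pi/3$. Let $\nu$ be the finite spectral measure of $L$ for the pair $G_1(\cdot,y),G_1(\cdot,x)$ in $(\mathcal F,\mathcal E_1)$. Then
$$p(t,x,y)=\int(1+u)e^{-tu}\,\nu(du),\qquad g_k(x)=\int\frac{1+u}{k^2/2+u}\,\nu(du).$$
The last integrand is bounded for $k\in\mathcal C_\kappa$ and $u\ge0$. Cauchy's formula and Fubini's theorem therefore give
$$p(t,x,y)=\frac1{2\pi i}\int_{\mathcal C_\kappa}e^{tk^2/2}g_k(x)\,k\,dk. \tag{6}$$

By (5), the functions $g$ and $e^{-V}g'$ are $C^1$ on each side of $y$, and
$$(e^{-V}g')'=k^2e^{-V}g,\qquad g'(y-)-g'(y+)=2e^{V(y)}.$$
For $z\in\mathbb R\cup\{\infty\}$, put
$$\mathsf e(z)=\int_{I\cap(-\infty,z)}(|g'|^2+|k|^2|g|^2)\,d\mu .$$
For $z\in I$ with $z\le y$, and $f\in C_c^1(I)$, integration by parts gives
$$e^{-V(z)}g'(z-)\overline{f(z)}=\int_{I\cap(-\infty,z)}(g'\bar f'+k^2g\bar f)\,d\mu .$$
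By density this holds for $f=g$. Dividing by $k$ and taking real parts, we get
$$\operatorname{Re}\frac{e^{-V(z)}g'(z-)\overline{g(z)}}{k}=\frac{\operatorname{Re}k}{|k|^2}\,\mathsf e(z). \tag{7}$$
The reflected identity holds to the right of $y$.

It follows that $g$ has no zero. Indeed, a zero at $z\le y$ forces $g\equiv0$ to the left of $z$, and hence up to $y$ by uniqueness for the ODE. The reflected identity then forces $g\equiv0$ to the right of $y$, which contradicts the jump condition. A zero at $z>y$ is excluded in the same way.

We may therefore define
$$r=\frac{g'}{kg}\ \text{ for } z\le y,\qquad r^+=-\frac{g'}{kg}\ \text{ for } z\ge y,\qquad \Phi(k)=k\int_x^yr,$$
with one-sided derivatives at $y$. By (7) and its reflection, $\operatorname{Re}r>0$ and $\operatorname{Re}r^+>0$. The function $\Phi$ is analytic, and $g(x)=g(y)e^{-\Phi(k)}$. For real $k$,
$$e^{-\Phi(k)}=E_xe^{-k^2T_y/2}. \tag{8}$$
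The jump condition turns (6) into
$$\tilde q=\frac1{2\pi i}\int_{\mathcal C_\kappa}e^{\psi(k)}B(k)\,dk,\qquad \psi(k)=\frac{tk^2}2-\Phi(k),\qquad B(k)=\frac2{r(y)+r^+(y)}. \tag{9}$$

Finally, let $\Sigma=\{k\ne0:|\arg k|\le5\pi/12\}$. On $\Sigma$ we have $\operatorname{Re}k\ge|k|/4$. If $|\arg k|\le\pi/3$, the closed disc with centre $k$ and radius $|k|/4$ lies in $\Sigma$.

## 3. A Gaussian upper bound with the exact exponent

**Proposition 5.** In the original coordinates, for all $t>0$ and all $x,y$,
$$q(t,x,y)\le\frac{C}{\ell\sqrt t}\,e^{\rho(y)}\sqrt{\gamma_\lambda(x)\gamma_\lambda(y)}\;e^{-d^2/2t},\qquad\lambda=\frac1{2\ell^2}.$$
Consequently, for $t\le\frac12$ and $x,y\in K$,
$$q\le Ct^{-1}(1+d/\sqrt t)\,Z(x,y)\,e^{-d^2/2t}, \tag{10}$$
$$q\le Ce^{2M(K^1)}\varphi_t(d). \tag{11}$$

*Proof.* Let $\kappa=1/\ell$, $G=G_{\kappa^2/2}$ and $k\in\mathcal C_\kappa$. By (7), for $z\in I$ with $z<y$,
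$$\mathsf e'(z)\ge2|k|e^{-V}|g'||g|\ge2(\operatorname{Re}k)\,\mathsf e(z).$$
Hence $\mathsf e(z)\le e^{-2(y-z)\operatorname{Re}k}\mathsf e(\infty)$. This inequality is trivially true for $z\ge y$ as well.

Taking $f=g$ in (5), dividing by $k$ and taking real parts gives $\mathsf e(\infty)\le8|g(y)|$. By (4), $|g(y)|^2\le\frac12G(y,y)\mathsf e(\infty)$. Therefore $\mathsf e(\infty)\le32\,G(y,y)$.

Let $\chi$ equal $1$ on $(-\infty,x]$, equal $0$ on $[x+1/|k|,\infty)$, and be linear in between. Applying (4) to $\chi g\in\mathcal F$ gives
$$|g(x)|^2\le C\,G(x,x)\,\mathsf e(x+1/|k|)\le C\,G(x,x)G(y,y)\,e^{-2d\operatorname{Re}k}.$$

Write $k=\kappa+se^{\pm i\pi/3}$ and $b=\kappa-d/t\in[0,t^{-1/2}]$. Then
$$\operatorname{Re}(k-d/t)^2=b^2+bs-s^2/2\le2b^2-s^2/4 .$$
So (6) yields
$$p\le C\sqrt{G(x,x)G(y,y)}\;e^{-d^2/2t}\int_0^\infty(\kappa+s)e^{-ts^2/8}\,ds .$$
The integral is at most $C\kappa/\sqrt t$, which proves the first bound.

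If $t\le\frac12$, then $\lambda\ge1$ and $\gamma_\lambda\le\gamma_1$. This gives (10). Applying (3) with an interval of length $\ell$ gives $\gamma_\lambda\le3\ell e^{M(K^1)}$ on $K$. This gives (11). ∎

## 4. The Riccati equation

Put $\epsilon(s)=\omega(s)+s/\delta$, so that $\varepsilon=\epsilon(\ell)$. Both $\omega$ and $\epsilon$ are nondecreasing and satisfy $f(us)\le(1+u)f(s)$ for $u>0$.

Throughout this section, $c_0$ is a sufficiently small absolute constant, and
$$k\in\Sigma,\qquad \epsilon(1/|k|)\le\eta\le c_0 .$$

**Lemma 6.** We have $|r-1|\le C\eta$ on $[x,y]$, and $B(k)=1+O(\eta)$.

*Proof.* Let $s=1/|k|$, so $s\le\delta/2$. On $[x-\delta/2,y]$ put
$$\bar V(z)=\frac1s\int_{z-s}^zV,\qquad v=V-\bar V .$$
Then $|v|\le\eta$ and $|\bar V'|\le\eta|k|$. The function $\tilde r=e^{-v}r=e^{\bar V}(e^{-V}g')/(kg)$ is $C^1$, and
$$\tilde r'=\bar V'\tilde r+ke^{-v}-ke^v\tilde r^2 .$$
Since $\operatorname{Re}\tilde r>0$, the function $R=(\tilde r-1)/(\tilde r+1)$ satisfies $|R|<1$. Direct calculation gives
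$$R'=-2kR\cosh v-k(1+R^2)\sinh v+\tfrac12(1-R^2)\bar V' .$$
Thus $|R'+2kR|\le C\eta|k|$. Integrating from $x-\delta/2$ and using $\operatorname{Re}k\ge|k|/4$, we find on $[x,y]$ that
$$|R|\le e^{-|k|\delta/4}+C\eta\le C\eta .$$
Hence $r=e^v(1+R)/(1-R)=1+O(\eta)$. The reflected argument gives $r^+(y)=1+O(\eta)$. ∎

Write $\Delta V=V(y)-V(x)$ and
$$F(k)=\Phi(k)-kd-\tfrac12\Delta V .$$
Let $\vartheta_k$ be the unique continuous function on $[x,y]$ with
$$\vartheta_k(x)=0,\qquad(\vartheta_k-V)'=-2k\vartheta_k,$$
and put $N(k)=\frac{|k|}2\int_x^y|\vartheta_k|^2$. We also use the operator
$$\Pi_kf(z)=2k\int_x^ze^{-2k(z-w)}f(w)\,dw .$$
By Young's inequality, its norm on $L^2[x,y]$ and on $L^\infty[x,y]$ is at most $4$.

**Lemma 7.** We have
$$|F(k)|\le C(\eta+N(k)),\qquad N(k)\le C\eta^2|k|d. \tag{12}$$
If $k$ is real, then
$$F(k)=N(k)+O(\eta+\eta^2N(k)),\qquad N(k)=Q_k+O(\eta^2). \tag{13}$$

*Proof.* Let $\theta$ be the principal logarithm of $r$. By Lemma 6, $|\theta|\le C\eta$ on $[x,y]$. The function $\theta-V=\log(e^{-V}g'/(kg))$ is $C^1$, and
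$$(\theta-V)'=k/r-kr=-2k\sinh\theta .$$
Writing $r=\cosh\theta+\sinh\theta$ and integrating, we obtain the exact identity
$$F(k)=k\int_x^y(\cosh\theta-1)-\tfrac12\big(\theta(y)-\theta(x)\big). \tag{14}$$
With $\vartheta=\vartheta_k$, variation of constants gives
$$\theta-\vartheta=\theta(x)e^{-2k(z-x)}-\Pi_k(\sinh\theta-\theta). \tag{15}$$
Therefore
$$\|\vartheta\|_\infty\le C\eta,\qquad \|\theta\|_2\le\|\vartheta\|_2+C\eta|k|^{-1/2}+C\eta^2\|\theta\|_2 .$$
For small $c_0$ the last term can be absorbed, so $|k|\|\theta\|_2^2\le C(N(k)+\eta^2)$. Together with (14), these bounds prove (12).

Now let $k$ be real. Multiply (15) by $\theta+\vartheta$. Use the supremum bounds on the first term and Cauchy–Schwarz on the second. This gives
$$k\int_x^y|\theta^2-\vartheta^2|\le C\eta^2+C\eta^2k\|\theta\|_2(\|\theta\|_2+\|\vartheta\|_2)\le C\eta^2(1+N(k)).$$
The same final bound holds for $k\int_x^y|\cosh\theta-1-\theta^2/2|$. So (14) gives the first part of (13).

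For the second part, extend $V|_{[x,y]}$ by constants to a continuous function $U$ on $\mathbb R$. Put
$$D_U(h)=\int_{\mathbb R}(U(z)-U(z-h))^2\,dz .$$
Let $\tau,\tau'$ be independent exponential variables of rate $2k$, with expectation $\mathsf E$. The function $z\mapsto\mathsf E[U(z)-U(z-\tau)]$ vanishes for $z\le x$, equals $\vartheta$ on $[x,y]$, and equals $\vartheta(y)e^{-2k(z-y)}$ for $z\ge y$. We compute its squared $L^2$ norm by polarization. Since $|\tau-\tau'|$ has the same law as $\tau$,
$$N(k)+\frac{\vartheta(y)^2}8=\frac k4\,\mathsf E\big[D_U(\tau)+D_U(\tau')-D_U(|\tau-\tau'|)\big]=\frac k4\,\mathsf ED_U(\tau).$$
On the other hand,
$$Q_k=\frac{k^2}2\int_0^\infty D(h)e^{-2kh}\,dh=\frac k4\,\mathsf ED(\tau). \tag{16}$$
Finally,
$$0\le D_U(h)-D(h)\le2h\,\omega(h)^2\le2h(1+kh)^2\eta^2 .$$
Hence $N(k)=Q_k+O(\eta^2)$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Let $\psi_*=\inf_{k>0}\psi(k)$. By (8), formulas (1) and (2) follow from
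$$\sqrt{2\pi t}\;\tilde q=e^{\psi_*+O(\varepsilon)},\qquad \psi_*=-\frac{d^2}{2t}-\frac{\Delta V}2-Q+O(\varepsilon+\varepsilon^2Q). \tag{17}$$
We prove (17) and the bound on $Q$, taking $\varepsilon_0$ sufficiently small.

### Case 1: $d\ge\sqrt t$

Put $k_0=d/t=1/\ell$, so that $tk_0^2=k_0d\ge1$. For $k\in\Sigma$ with $|k|\ge k_0/4$, Lemmas 6 and 7 apply with $\eta=5\varepsilon$. In particular $|F(k)|\le C\varepsilon|k|d$ for such $k$. They also give $Q=Q_{k_0}\le C\varepsilon^2d^2/t$.

Cauchy's estimates on discs of radius $|k|/4$ yield
$$|F'(k)|\le C\varepsilon d,\qquad|F''(k)|\le C\varepsilon t\qquad\big(|\arg k|\le\pi/3,\ |k|\ge k_0/2\big). \tag{18}$$
Thus $\psi'(k)=tk-d-F'(k)$ has a zero $\kappa\in[k_0/2,2k_0]$. By (8), $\psi$ is convex as a function of $k^2$ on the positive axis. Hence $\psi(\kappa)=\psi_*$.

For $k\in\mathcal C_\kappa$ and $s=|k-\kappa|$, Taylor's formula and (18) give
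$$\psi(k)=\psi_*+\tfrac t2(k-\kappa)^2+O(\varepsilon ts^2).$$
Since $\operatorname{Re}(k-\kappa)^2=-s^2/2$ and $B=1+O(\varepsilon)$,
$$\big|B(k)e^{\psi(k)-\psi_*}-e^{t(k-\kappa)^2/2}\big|\le C\varepsilon(1+ts^2)e^{-ts^2/8}.$$
Also $\frac1{2\pi i}\int_{\mathcal C_\kappa}e^{t(k-\kappa)^2/2}dk=(2\pi t)^{-1/2}$. So (9) gives the first part of (17).

We next compare $\psi_*$ with $\psi(k_0)$. Subtracting the equations for $\vartheta_k$ and $\vartheta_{k_0}$ gives
$$\vartheta_k=\vartheta_{k_0}-(1-k_0/k)\,\Pi_k\vartheta_{k_0}.$$
Therefore $N(k)\le CN_0$ for $|k-k_0|\le k_0/4$, where $N_0=N(k_0)$. By (12) and Cauchy's estimate,
$$|\psi'(k_0)|=|F'(k_0)|\le C(\varepsilon+N_0)/k_0 .$$
We have $\psi''\ge t/2$ on $[k_0/2,2k_0]$, and $N_0\le C\varepsilon^2k_0d$. Consequently
$$0\le\psi(k_0)-\psi_*\le\frac{\psi'(k_0)^2}t\le C\,\frac{\varepsilon^2+N_0^2}{k_0d}\le C\varepsilon^2(1+N_0).$$
Since $\psi(k_0)=-d^2/2t-\Delta V/2-F(k_0)$, the second part of (17) follows from (13).

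### Case 2: $d<\sqrt t$

Here $\ell=\sqrt t$, and the oscillation of $V$ on $[x,y]$ is at most $\varepsilon$. So $|\Delta V|\le\varepsilon$ and $Q\le\varepsilon^2$. We claim that
$$|\Phi(k)-kd|\le C\varepsilon(1+|k|\ell) \tag{19}$$
for all $k\in\mathcal C_{1/\ell}$ and all $k>0$.

Let $k_1=2\varepsilon/(c_0\ell)$. For $k\in\Sigma$ with $|k|\ge k_1$, Lemma 6 applies with $\eta=(1+1/(|k|\ell))\varepsilon\le c_0$ and gives (19). For $0<k<k_1$, (8) gives $0\le\Phi(k)\le\Phi(k_1)\le C\varepsilon$, and also $kd\le C\varepsilon$. This proves the claim.

Put $\zeta=k\sqrt t$ and $\beta=d/\sqrt t\in[0,1)$. Then (19) reads
$$\psi(k)=\zeta^2/2-\beta\zeta+O(\varepsilon(1+|\zeta|)).$$
Minimizing over $\zeta>0$ gives $\psi_*=-\beta^2/2+O(\varepsilon)$. Using the same expansion in (9) with $\kappa=1/\ell$, where $B=1+O(\varepsilon)$, gives
$$\sqrt{2\pi t}\,\tilde q=e^{-\beta^2/2}+O(\varepsilon).$$
Both parts of (17) follow, and Theorem 1 is proved. ∎

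### Proof of Corollary 2

By (2), for small $\varepsilon$,
$$\Big|\frac{q}{A\varphi_t(d)}-e^{-Q}\Big|\le C\varepsilon(1+Q)e^{-Q/2}\le C\varepsilon. \tag{20}$$
This is the first assertion.

By (16), $Q_k=\frac12\int_0^\infty kD(u/k)e^{-2u}du$, and $D$ is bounded. So $D(h)=O(h)$ implies that $Q_k$ is bounded. Likewise $D(h)/h\to\sigma$ implies $Q_k\to\sigma/8$, by dominated convergence, or by Fatou's lemma if $\sigma=\infty$.

Conversely, $D(h)\le2D(s)+2D(h-s)$ for $0<s<h$. Averaging over $s$ gives
$$D(h)\le\frac4h\int_0^hD\le8e^2\,h\,Q_{1/h}.$$
This proves the two remaining implications. ∎

## 6. Proof of Theorem 3, and examples

We return to the original coordinates.

**Upper bound.** If $s\ge s_*\ge0$ and $u=s-s_*$, then
$$(1+s)e^{-s^2/2}\le(1+s_*)e^{-s_*^2/2}(1+u)e^{-u^2/2}\le2(1+s_*)e^{-s_*^2/2}.$$
So (10) gives, for $t\le\frac12$,
$$\bar q(t,x,y)\le Ct^{-1}(1+d_*/\sqrt t)\;\mathbb EZ(x,y)\;e^{-d_*^2/2t}. \tag{21}$$
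On $K\times K$, the function $d_*$ is bounded by its value at the pair of endpoints of $K$.

**Lower bound.** Let $t_n\downarrow0$, $(x_n,y_n)\to(x,y)$ and $b>d_*(x,y)$. By Theorem 1, almost surely
$$t_n\log q(t_n,x_n,y_n)\to-\tfrac12d(x,y)^2.$$
Hence $e^{b^2/2t_n}q(t_n,x_n,y_n)\to\infty$ on the event $\{d(x,y)<b\}$, which has positive probability. By Fatou's lemma the expectations also tend to infinity. Letting $b\downarrow d_*(x,y)$, we get
$$\liminf_n t_n\log\bar q(t_n,x_n,y_n)\ge-\tfrac12d_*(x,y)^2. \tag{22}$$

**Conclusion.** Part (a) follows from (21) and (22).

For (b), if $d_*$ is continuous on $K\times K$, then (21), (22) and compactness give uniform convergence. Conversely, (10) and dominated convergence show that the positive function $\bar q(t,\cdot,\cdot)$ is continuous on $K\times K$. So a uniform limit of $t\log\bar q$ is continuous.

For (c), choose $K\ni x,y$. By (20), $q/\varphi_t(d)-Ae^{-Q}\to0$ almost surely. By (11) and the definition of $A$, both terms are at most $Ce^{2M(K^1)}$. The ratio $\varphi_t(d)/\varphi_t(d_*)$ is at most $1$ and tends to $\mathbf 1_{\{d=d_*\}}$. Dominated convergence gives (c). ∎

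**Example 1: (H3) fails.** Let $a=0$ and $e^\rho=2(1+W^2)$, with $W$ a Brownian motion. Then (H2) holds. The variable $d(0,1)$ is unbounded, so (H3) fails. Here $d_*=|x-y|$, and Theorem 3(b) gives locally uniform convergence.

**Example 2: convergence need not be uniform.** Let $\chi\ge0$ be continuous, supported in $[0,1]$, with integral $1$. Let $n\ge1$ be a geometric random variable, and take $a=0$ and $e^{\rho(z)}=2(1+n\chi(nz))^2$. Then (H2) holds. However, $d_*(0,1)=2$, while $d_*(x,1)=1-x$ for $0<x\le1$.

**Example 3: the moment exponent is sharp.** Fix $0<p<c<1$, and let $b$ be exponential with rate $c$. Take $a(z)=2bz$ and $\rho(z)=\log2+2bz$, so that $X$ is Brownian motion with drift $b$. Then $d(0,1)=1$ and $Z(0,1)=e^b(b^2+2)^{-1/2}$, so $\mathbb EZ(0,1)^p<\infty$. But $\bar q(t,0,1)=\mathbb E\varphi_t(1-bt)$, and Laplace's method gives
$$t\log\bar q(t,0,1)\to-\min_{\beta\ge0}\Big(c\beta+\frac{(1-\beta)^2}2\Big)=-c+\frac{c^2}2>-\frac12 .$$

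## 7. Proof of Theorem 4

Now $\Lambda(x)=x$, $V=W-\frac12\log2$ and $A=e^{-(W(y)-W(x))/2}$. Fix a compact interval $K$ and take $\delta=1$. Constants may depend on $K$, $H$ and the exponent $\alpha$ chosen below.

We use two standard Gaussian facts.

* For $0<\alpha<H$, the variable $\Xi=1+\|W\|_{C^\alpha(K^1)}$ satisfies $\mathbb Ee^{c\,\Xi^2}<\infty$ for some $c>0$ (Fernique's theorem).
* A variable $\xi$ in the second Wiener chaos satisfies $\|\xi\|_p\le(p-1)\|\xi\|_2$ for $p\ge2$ (hypercontractivity; see [9, Chapter 5]).

For $t\le1$ we have $\varepsilon\le\Xi\,\ell^\alpha$.

**Lemma 8.** Let $H\le\frac12$. Uniformly in $x,y\in K$, $k\ge1$ and $p\ge2$,
$$\mathbb EQ_k=c_H\,d\,k^{1-2H}+O(k^{-2H}),\qquad\|Q_k-\mathbb EQ_k\|_p\le Cp\,k^{1/2-2H}.$$
For each $\beta>0$, almost surely $\sup_{x,y\in K}|Q_k-\mathbb EQ_k|=O(k^{1/2-2H+\beta})$ as $k\to\infty$.

*Proof.* We have $\mathbb ED(h)=(d-h)_+h^{2H}=d\,h^{2H}+O(h^{2H+1})$. Inserting this in (16) gives the mean.

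The covariance of the increments of length $h$ ending at $z$ and at $w$ is $h^{2H}\varrho((z-w)/h)$, where
$$\varrho(u)=\tfrac12\big(|u+1|^{2H}+|u-1|^{2H}-2|u|^{2H}\big)=O\big((1+|u|)^{2H-2}\big).$$
Thus $\varrho\in L^2(\mathbb R)$ and $\operatorname{Var}D(h)\le2d\,h^{4H+1}\|\varrho\|_2^2$. Minkowski's inequality in (16) gives the moment bound for $p=2$. Hypercontractivity gives it for all $p\ge2$.

On $[n,n+1]\times K\times K$, the function $(k,x,y)\mapsto Q_k-\mathbb EQ_k$ has Lipschitz constant at most $Cn^2(1+\sup_KW^2)$. Take a net of mesh $n^{-3}$ with $O(n^9)$ points. The probability that $|Q_k-\mathbb EQ_k|$ exceeds $n^{1/2-2H+\beta}$ somewhere on the net is $O(n^{9-p\beta})$, which is summable for large $p$. Borel–Cantelli and the Lipschitz bound finish the proof. ∎

### The quenched statements

Let $H>\frac14$. Choose $\alpha\in(\frac12,H)$ if $H>\frac12$, and $\alpha\in(\frac12-H,H)$ otherwise. By (2), it suffices to show that $Q-m\to0$ and $\varepsilon^2m\to0$ uniformly on $K\times K$, almost surely.

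If $d<\sqrt t$, then $Q\le\varepsilon^2$ and $m\le c_Ht^H$, so both claims hold.

If $d\ge\sqrt t$, put $k=d/t=1/\ell$. Then $k\ge t^{-1/2}$ and $m=c_Hd\,k^{1-2H}$.

* For $H>\frac12$, we have $m\to0$, and Theorem 1 gives $Q\le C\,\Xi^2k^{1-2\alpha}\to0$.
* For $\frac14<H\le\frac12$, Lemma 8 gives $Q-m\to0$. Also $\varepsilon^2m\le C\,\Xi^2k^{1-2H-2\alpha}\to0$.

This proves the quenched equivalent. If $H\le\frac14$, Lemma 8 gives almost surely $Q/m\to1$ for all $x\ne y$. The last statement of the theorem then follows from (2).

### The annealed statement

Let $H>\frac14$ and put $Y=e^mq/\varphi_t(d)$. We have just shown that $\sup_{K\times K}|Y-A|\to0$ almost surely. Also $\mathbb EA=e^{d^{2H}/8}$, and $\mathbb EA^2$ is bounded on $K\times K$. By uniform integrability, it suffices to bound $\mathbb EY^2$ uniformly for small $t$ and $x,y\in K$.

By (11),
$$Y\le Ce^{m+C\Xi}. \tag{23}$$
This is enough when $m$ is bounded, and so covers the cases $H\ge\frac12$ and $d<\sqrt t$.

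It remains to treat $\frac14<H<\frac12$ with $k=d/t\ge t^{-1/2}$. Let $\Omega_k=\{\Xi\le\varepsilon_0k^\alpha\}$. By (23), Cauchy–Schwarz and Fernique's theorem,
$$\mathbb E[Y^2;\Omega_k^c]\le C\exp\big(Ck^{1-2H}-ck^{2\alpha}\big).$$
This is bounded, because $2\alpha>1-2H$.

On $\Omega_k$, Theorem 1 applies. Writing $Q=m+(Q-m)$ in (2) and using $|\mathbb EQ-m|\le C$, we get
$$\log Y\le\log A+C+C|Q-\mathbb EQ|+C\,\Xi^2k^{1-2H-2\alpha}.$$
The variable $\log A$ is centred Gaussian with bounded variance. By Lemma 8, $\|Q-\mathbb EQ\|_p\le Cp\,k^{1/2-2H}$, and $k^{1/2-2H}\to0$. Expanding the exponential in a power series shows that any fixed exponential moment of $|Q-\mathbb EQ|$ is bounded for large $k$. The same holds for the last term by Fernique's theorem, since $k^{1-2H-2\alpha}\to0$. Hölder's inequality now bounds $\mathbb E[Y^2;\Omega_k]$ uniformly for small $t$.

Finally, $c_{1/2}=\frac18$. So for Brox's diffusion $m=|x-y|/8$, and the two annealed correction factors cancel. ∎
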